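\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\cross}{\mathrm{Cross}}
\newcommand{\dense}{\mathrm{Dense}}
\newcommand{\Piv}{\mathbf{Piv}}
\newcommand{\arm}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ta}{\widetilde{\alpha}}
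\numberwithin{equation}{section}
\title{The variance exponent of quenched Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vanneuville has bounded the variance of the quenched probability that critical Voronoi percolation crosses a rectangle of size $R$ by $CR^2\alpha_4(R)^2$, which is of order $R^{-1/2}$, and has asked whether this is optimal. We prove that the variance is
\[
R^{-2+o(1)}.
\]
For $j=1$ and for even $j$, we also prove that the relative variance of the quenched probability of $j$ arms from scale $r$ to scale $R$ is at most $r^{-2+o(1)}$. The key fact is that a local change of the tiling has an influence of exponent $2$, although a change of colour has an influence of exponent $5/4$. The proofs use the recent theorem that Voronoi percolation satisfies Cardy's formula, and need no rate of convergence.
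\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\eta$ be a Poisson process of intensity $1$ in the plane. In \textbf{critical Voronoi percolation}, each Voronoi cell of $\eta$ is coloured black or white by an independent fair coin. We write $\Pro$ for the joint (annealed) law and $\Prob^\eta$ for the conditional (quenched) law given $\eta$.

Let $B_R=[-R,R]^2$ and $A(r,R)=B_R\setminus(-r,r)^2$. The event $\cross(\lambda R,R)$ holds if a black path crosses $[-\lambda R,\lambda R]\times[-R,R]$ horizontally. For even $j$, the event $\arm_j(r,R)$ holds if $j$ paths of alternating colours cross $A(r,R)$. For odd $j$, one asks for $j-1$ such paths and for a further black path that shares no cell with them. We set $\alpha_j(r,R)=\Pro[\arm_j(r,R)]$ and $\alpha_j(R)=\alpha_j(1,R)$.

Benjamini, Kalai and Schramm \cite{BKS} conjectured that quenched crossing probabilities concentrate. Ahlberg, Griffiths, Morris and Tassion \cite{AGMT} proved this with a variance bound $R^{-\epsilon}$ for some small $\epsilon$, using the box-crossing property of Tassion \cite{Tas}. Ahlberg, de la Riva and Griffiths \cite{ARG} later obtained superpolynomial bounds for deviations of fixed size. To our knowledge, the best variance bounds so far are the following.

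\begin{thm}[Theorems 1.4 and 1.6 of \cite{V}]\label{t.V}
Let $\lambda>0$ and $j\ge1$. There is $C<\infty$ such that, for $1\le r\le R/2$,
\begin{align*}
\Var\big(\Prob^\eta[\cross(\lambda R,R)]\big)&\le CR^2\alpha_4(R)^2,\\
\Var\big(\Prob^\eta[\arm_j(r,R)]\big)&\le C\alpha_j(r,R)^2\,r^2\alpha_4(r)^2 .
\end{align*}
\end{thm}

Remark~1.7 of \cite{V} asks whether the factors $R^2$ and $r^2$ can be replaced by $R^{2-\epsilon}$ and $r^{2-\epsilon}$. Since then, Cardy's formula has been established for this model in a series of preprints. The annealed statement is Theorem~1.1 of \cite{O1}. We use the following quenched form, which is derived from it in Section~2.2 of \cite{O2}. Here $\mathrm{Cardy}(Q)$ is the conformally invariant limit of the crossing probability of a quad $Q$ for the triangular lattice \cite{Smi}.

\begin{thm}[\cite{O1,O2}]\label{t.cardy}
For every polygonal quad $Q$, the quenched probability that $\rho Q$ has a black crossing converges in probability to $\mathrm{Cardy}(Q)$ as $\rho\to\infty$.
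\end{thm}

The expected number of pivotal cells at scale $R$ is of order $R^{3/4}$ \cite{O3}. This corresponds to the four-arm exponent $5/4$, so the exponent in Theorem~\ref{t.V} is $1/2$.

\paragraph{Main results.} We show that the true exponent is $2$.

\begin{thm}\label{t.cross}
For every $\lambda>0$, as $R\to\infty$,
\[
\Var\big(\Prob^\eta[\cross(\lambda R,R)]\big)=R^{-2+o(1)} .
\]
\end{thm}

\begin{thm}\label{t.arm}
Let $j=1$ or let $j$ be even. For every $\epsilon>0$ there is $C=C(j,\epsilon)$ such that, for $1\le r\le R/2$,
\[
\Var\big(\Prob^\eta[\arm_j(r,R)]\big)\le C\,\alpha_j(r,R)^2\,r^{-2+\epsilon}.
\]
\end{thm}

Since $\alpha_4(r)\ge cr^{-2+c}$ for some $c>0$ \cite[Proposition~3.3]{V}, the answer to the question of \cite{V} is positive for all these events.

\begin{rem}
Both theorems depend on Theorem~\ref{t.cardy}. We expect the variance in Theorem~\ref{t.cross} to be of order exactly $R^{-2}$, but we do not remove the $o(1)$. For arm events we prove no lower bound. We also do not treat odd $j\ge3$, because these events are not determined by which points are connected.
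\end{rem}

\subsection{Ideas of proof}

As in \cite{AGMT,V}, we bound the variance by a sum of squared influences. In these papers, the influence of a local change of $\eta$ is bounded by the probability that four interfaces leave its neighbourhood. However, reconnecting four interfaces may create a crossing or destroy it, and reversing the colours near the change exchanges these two outcomes. The influence is therefore controlled by a \textbf{signed} four-arm probability, in which a configuration has weight $(-1)^k$ if its interfaces are shifted by $k$ positions across the annulus. Cancellations between pivotal probabilities were discussed by Beffara \cite{Bef} in connection with universality. The exponent $2$ is the one suggested by the interpretation of lattice deformations as a stress-energy tensor, see \cite{CGS}.

To estimate this signed probability, we move the endpoint of one interface into the bulk, in the loop representation of Khristoforov and Smirnov \cite{KS} (see also \cite{KSS}). We obtain two observables, one holomorphic and one antiholomorphic, which extend each other by reflection. This reduces an estimate for $n$ interfaces to an estimate for $n-1$ interfaces, and it gives the exponents $0,\,1/3,\,1,\,2$ for $n=1,2,3,4$. The estimate holds in the scaling limit, for a fixed ratio of radii. We carry it down to the microscopic scale by an exact submultiplicativity property, in the spirit of the compactness method of \cite{AL}.

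For the lower bound we stretch the metric slightly. This changes the annealed crossing probability, but it acts on the tiling only through rare edge flips. (Local defects caused by a change of metric also appear in \cite{BS}.) The flips must then have a large enough influence, and this forces the quenched probability to fluctuate.

\paragraph{Notation.} $\D(x,s)$ is the closed Euclidean disc and $\D=\D(0,1)$. We set $\sigma=e^{i\pi/3}$ and $\tau=\sigma^2$. The constants $c,C>0$ may change from line to line. Statement numbers in \cite{V} refer to its arXiv version.

\section{The loop representation}

In this section we fix a locally finite tiling by convex polygons in which all vertices have degree $3$. A \emph{domain} is a connected finite union of cells. Its boundary is a disjoint union of cycles. It is a \emph{disc} if there is one cycle and a \emph{ring} if there are two. We write $\Delta(x,s)$ for the union of the cells meeting $\D(x,s)$, with its holes filled, and $\Delta(s)=\Delta(0,s)$.

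Let $G(D)$ be the graph formed by the edges of the cells of a domain $D$. A \emph{port} is a vertex of degree $2$ in $G(D)$. A set of \emph{sources} is a set $\Sigma$ of even size, made of ports and possibly of the midpoint of one edge, which we then regard as a vertex. Following \cite{KS}, let $\cL(D,\Sigma)$ be the uniform law on the sets of edges $\xi\subseteq G(D)$ that have odd degree exactly at $\Sigma$. Such a set consists of disjoint loops and of disjoint paths, called \emph{strands}, that pair the sources. We use $\Prob$ and $\Ex$ for these laws and for uniform colourings. Symmetric difference is denoted by $\oplus$. The following properties come directly from uniformity.

\begin{itemize}
\item[(L1)] If $D$ is a disc and the colours outside $D$ are fixed, the interfaces in $G(D)$ of a uniform colouring have law $\cL(D,\Sigma)$, where $\Sigma$ is the set of ports at which the outer colour changes. For any $D$, the law $\cL(D,\Sigma)$ is invariant under $\oplus$ with the boundary of a cell of $D$.
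\item[(L2)] If $\beta$ is a path from $z$ to $z'$, then $\xi\mapsto\xi\oplus\beta$ sends $\cL(D,\Sigma\cup\{z\})$ to $\cL(D,\Sigma\cup\{z'\})$.
\item[(L3)] Let $D'\subseteq D$ be a domain. Given $\xi$ outside $G(D')$, its restriction to $G(D')$ has law $\cL(D',\Sigma')$, where $\Sigma'$ is determined by parity. This remains true if $D'$ is random and each event $\{D'=D_0\}$ depends only on $\xi$ outside $G(D_0)$.
\end{itemize}

\begin{lem}\label{l.explore}
Let $\Gamma$ be a boundary cycle of a disc or ring $D$. Let $K$ be obtained from $D$ by removing the ring between $\Gamma$ and a disjoint cycle, and assume that all sources not on $\Gamma$ lie in $K$. Follow the strand of each source of $\Gamma$ until it ends or hits $K$, and call the hitting points \emph{tips}. Then there is a random domain $D'$ as in \textup{(L3)}, with $K\subseteq D'\subseteq D$, in which $\Gamma$ is replaced by one cycle whose sources are exactly the tips.
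\end{lem}

\begin{proof}
Let $X$ be the set of visited vertices other than the tips. Remove the cells that have a vertex in $X$, and let $D'$ be the component containing $K$. The removed cells are attached to $\Gamma$, so $D'$ has the stated topology. No edge incident to $X$ lies in $G(D')$, so (L3) applies and the tips are sources.

Suppose that the new cycle has another source, with outer edge $e\in\xi$. Each of the two cells along $e$ touches $X$ or lies beyond $\Gamma$. Through these cells we can draw a curve that crosses $\xi$ only at $e$ and whose ends lie on explored paths or just beyond $\Gamma$. With the explored paths and $\Gamma$, it encloses a region disjoint from $K$. The component of $\xi$ containing $e$ enters this region and can neither leave it nor end in it, which is absurd.
\end{proof}

When a source lies in the bulk, $\xi$ need not be the set of interfaces of a colouring. The next lemma lets us use ordinary arm estimates nevertheless.

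\begin{lem}\label{l.dom}
Let $\cA\subseteq D$ be a ring without sources, and assume that it is crossed by a black path with probability at most $1/2$. Count the crossings of $\cA$ by paths of interior edges. Let $N$ be their number in $\xi\sim\cL(D,\Sigma)$, and $N'$ their number among the interfaces of a uniform colouring. For even $k$, we have $\Prob[N\ge k]\le C_k\Prob[N'\ge k]$.
\end{lem}

\begin{proof}
Fix $k$ disjoint crossings. The condition that they are interfaces is a linear system over $\Z/2\Z$ in the colours of the cells of $\cA$, of some rank $d$. It has a solution, since the $k$ sectors can be coloured alternately, so its probability is $2^{-d}$. By (L1), the probability that $\xi$ contains these crossings is at most $2^{-d}$. Summing gives $\Ex\binom Nk\le\Ex\binom{N'}k$. Finally, $\Prob[N'\ge k+2i]\le2^{-i}\Prob[N'\ge k]$ by Reimer's inequality \cite{Rei}.
\end{proof}

\section{First estimates in the scaling limit}

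\subsection{Arm events and good sequences of tilings}

We write $\ta_j(s,t)$ for the $L^2$ norm of $\Prob^\eta[\arm_j(s,t)]$. The superscripts $+$ and $(++)^c$ refer to arms in a half-plane and in the complement of a quadrant. By \cite{V} (Theorem~1.4, (3.1), (3.2), Proposition~3.4, Remark~4.1, Lemma~6.1 and Proposition~6.2), we have $\ta_j\le C\alpha_j$, and there is $\theta>0$ such that, for $1\le s\le t$,
\begin{equation}\label{e.arms}
\begin{gathered}
\ta_1(s,t)\le C(s/t)^\theta,\qquad \ta_4(s,t)\le C(s/t)^{1+\theta},\qquad \ta_5(s,t)\le C(s/t)^2,\\
\ta^+_2(s,t)\le Cs/t,\qquad \ta_3^+(s,t)\le C(s/t)^2,\qquad \ta_3^{(++)^c}(s,t)\le Cs/t .
\end{gathered}
\end{equation}
As in \cite{O2}, it is convenient to work along deterministic sequences of tilings.

\begin{defi}
A sequence of tilings $(\cT_m)$ is \emph{good}, with constants $C_0$ and $\theta$, if the following hold.
\begin{itemize}
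\item[(G1)] On each compact set, the diameters of the cells tend to $0$.
\item[(G2)] The crossing probability of each rational polygonal quad $Q$ tends to $\mathrm{Cardy}(Q)$.
\item[(G3)] Let $0<a<b$. Uniformly for $x$ in compact sets, the upper limits of the probabilities of one, four and six alternating arms across $\D(x,b)\setminus\D(x,a)$ are at most $C_0(a/b)^\theta$, $C_0(a/b)^{1+\theta}$ and $C_0(a/b)^2$.
\end{itemize}
\end{defi}

By Theorems~\ref{t.V} and~\ref{t.cardy}, \eqref{e.arms} and a diagonal argument, every sequence $\rho_m\to\infty$ has a subsequence along which the Voronoi tilings of $\eta/\rho_m$ are a.s.\ good, with absolute constants. (It is enough to check (G3) for rational annuli, and six arms imply five.) Hexagonal tilings with vanishing mesh are also good \cite{Smi,Nol}.

Until Proposition~\ref{p.kappa} included, we fix a good sequence. Constants depend only on $C_0$ and $\theta$, and $m$ tends to infinity before any other parameter. By Lemma~\ref{l.dom}, if a domain contains $\D(x,b)\setminus\D(x,a)$ and has no source there, then for large $m$
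\begin{equation}\label{e.46}
\begin{aligned}
\Prob[\text{four disjoint paths of $\xi$ cross this annulus}]&\le C(a/b)^{1+\theta},\\
\Prob[\text{six disjoint paths of $\xi$ cross this annulus}]&\le C(a/b)^{2}.
\end{aligned}
\end{equation}

\subsection{Crossings of rough domains}

Let $U$ be $\D$ or a closed polygon. A sequence of \emph{charts} is a uniformly bounded sequence of continuous injections $\psi_m:U\to\mathbb C$ that are conformal in the interior and converge locally uniformly there to a non-constant map $\psi$. For $w\in\partial U$, let
\[
V_m(w;\delta,\delta')=\psi_m\big(\{u\in U:\delta\le|u-w|\le\delta'\}\big).
\]

\begin{lem}\label{l.bdry}
Let $(\psi_m)$ be a sequence of charts.
\begin{itemize}
\item[i)] For each $\delta>0$ there is $s>0$ such that connected subsets of $\psi_m(U)$ of diameter at most $s$ have preimages of diameter at most $\delta$.
\item[ii)] Fix a small $\delta'$. As $m\to\infty$ and then $\delta\to0$, the probability that a monochromatic path crosses $V_m(w;\delta,\delta')$ tends to $0$, uniformly in $w$.
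\item[iii)] Suppose that $\psi_m(U)$ is a disc of $\cT_m$, and that $\xi$ is a loop configuration in this disc or in a ring with the same outer boundary. Suppose that $V_m(w;\delta/2,2\delta')$ contains no source and avoids the hole. Then \textup{ii)} also holds for the event that two disjoint paths of $\xi$ cross $V_m(w;\delta,\delta')$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $U=\D$. Item i) follows from Beurling's estimate, because $|\psi_m'(0)|$ is bounded below. By Wolff's lemma \cite[Proposition~2.2]{Pom}, for some $s\in(\delta,\sqrt\delta)$ the image of $\D\cap\{|u-w|=s\}$ has length at most a constant times $(\log1/\delta)^{-1/2}$. A crossing of $V_m$ meets this arc, and by i) its diameter is bounded below in terms of $\delta'$. So ii) follows from (G3).

For iii), the larger half-annulus is simply connected and has no source. There, $\xi$ is the set of interfaces of a colouring, which is uniform by (L1). The cells along the first path, on the side that faces the second path, form a monochromatic crossing.
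\end{proof}

The next lemma uses the classical lowest crossing argument, see for instance \cite{CN}. We require crossings to run in the interior of the quad and of the monochromatic set, except for their endpoints. A white crossing and a black crossing in the dual direction then exclude each other.

\begin{lem}\label{l.cardy}
If $U$ is a polygonal quad and $(\psi_m)$ is a sequence of charts, the crossing probability of $\psi_m(U)$ tends to $\mathrm{Cardy}(U)$.
\end{lem}

\begin{proof}
We may take $U=[0,L]\times[0,1]$. By duality and colour symmetry, it is enough to bound the lower limit. Let $\delta\ll\delta'\ll1$, and let $Q$ be a rational polygonal quad that closely approximates $\psi([\delta,L-\delta]\times[\delta',1-\delta'])$. By (G2), its crossing probability is close to $\mathrm{Cardy}(U)$.

Explore from below the lowest white crossing of $Q$. Join its ends to the left and right sides of $\psi_m(U)$ by two arcs outside $Q$ of diameter $O(\delta)$ in the chart. If $\psi_m(U)$ has no white crossing, a black path from its top to its bottom must meet one of these arcs, and until then it stays above the white crossing. It therefore crosses $V_m(w;C\delta,\delta'/2)$ using only unexplored cells, for one of two points $w$ determined by the exploration. By Lemma~\ref{l.bdry}, the conditional probability of this is small.
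\end{proof}

\subsection{Smirnov's observable}

Let $D$ be a disc with ports $t_0,t_1,t_2$ in counterclockwise order. For a midpoint $z$, let $H_k(z)$ be the probability under $\cL(D,\{t_0,t_1,t_2,z\})$ that $z$ is paired with $t_k$. Set $F_D=\sum_k\tau^kH_k$. Let $\T$ be the triangle with vertices $1,\tau,\tau^2$, and let $h_0,h_1,h_2$ be its barycentric coordinates. For hexagonal approximations of $\T$ we have $H_k\to h_k$ \cite{Smi,KS}.

\begin{lem}\label{l.smirnov}
Let $D_m$ be uniformly bounded discs of $\cT_m$ that contain $\D(z_0,2\epsilon)$, each with three marked ports. There are functions $f_m$, holomorphic and bounded by $1$ in the interior of $\D(z_0,2\epsilon)$, such that $F_{D_m}-f_m\to0$ uniformly on $\D(z_0,\epsilon)$.
\end{lem}

\begin{proof}
It is enough to argue along a subsequence. So we assume that the Riemann maps $\D\to D_m$ sending $0$ to $z_0$ converge, and that the preimages of the $t_k$ converge.

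Suppose first that two of these preimages have the same limit $w$. With high probability, at most one path crosses $V_m(w;\delta,\delta')$. In that case two of the $t_k$ are paired within $V_m(w;0,\delta')$, which determines the partner of $z$. By (L2), the law of $\xi$ in this region does not depend on $z$. So $F_{D_m}$ is asymptotically constant.

Otherwise, the conformal maps $\psi_m:\T\to D_m$ with $\psi_m(\tau^k)=t_k$ form a sequence of charts. Let $z_m\to\psi(u)$. Since $\sum H_k=\sum h_k=1$, it is enough to prove that $\liminf H_0(z_m)\ge h_0(u)$. We can then take $f_m=\psi^{-1}$.

Let $\gamma$ be the strand of $\cL(D_m,\{t_1,t_2\})$, with the outer colour black on the arc opposite to $t_0$ and white elsewhere. Adding a path chosen as a function of $\gamma$, as in (L2), shows that
\[
H_0(z)=\Prob[\text{some path of $G(D_m)$ from $z$ to $t_0$ avoids }\gamma].
\]
Let $\mathcal U$ be the set of polygons $U\not\ni u$ that contain the side $[\tau,\tau^2]$ and are cut from $\T$ by a polygonal crosscut between the other two sides. Let $E_U$ be the event that a white path crosses $\psi_m(U)$ between its two lateral sides. On $E_U$, the strand $\gamma$ stays in $\psi_m(U)$. By Lemma~\ref{l.bdry}~i), for every finite $\mathcal U_0\subset\mathcal U$ and large $m$,
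\[
H_0(z_m)\ge\Prob\Big[\bigcup_{U\in\mathcal U_0}E_U\Big].
\]
By considering the lower envelope of two crossings, we see that $E_U\cap E_{U'}=E_{U''}$, where $U''$ is the component of $U\cap U'$ along $[\tau,\tau^2]$. By inclusion--exclusion and Lemma~\ref{l.cardy}, the right side above has a limit $p(\mathcal U_0)$ that depends neither on the good sequence nor on the charts. It remains to prove that $\sup p(\mathcal U_0)\ge h_0(u)$, and for this we may use hexagonal approximations of $\T$.

Let $\epsilon_3\ll\epsilon_2\ll\epsilon_1$, and let $\mathcal U_0$ consist of the polygons drawn on a triangular grid of mesh $\epsilon_3$. Consider the event that $u$ is paired with $t_0$ by a strand $\gamma'$, the other strand being $\gamma$. Its probability tends to $h_0(u)$. Outside an event of small probability, $\gamma$ stays at distance $\epsilon_1$ from $u$ and $t_0$, and $\gamma'$ stays at distance $\epsilon_1$ from $t_1$ and $t_2$. If no $U\in\mathcal U_0$ contains a neighbourhood of $\gamma$, then a segment of length $O(\epsilon_3)$, from $\gamma$ to itself or to $\partial\T$, separates $u$ from $t_0$ in $\T\setminus\gamma$. The strand $\gamma'$ crosses this segment.

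If the segment is within $\epsilon_2$ of $\partial\T$, then $\gamma$ and $\gamma'$ give four disjoint crossings of a half-annulus with radii of order $\epsilon_2$ and $\epsilon_1$, hence three alternating arms. If it is not, they give six crossings of an annulus with radii of order $\epsilon_3$ and $\epsilon_2$. On the hexagonal lattice these events have exponents $2$ and $35/12$ \cite{Nol}. By Lemma~\ref{l.dom} and a union bound, their total probability is at most
\[
C\epsilon_2^{-1}(\epsilon_2/\epsilon_1)^2+C\epsilon_3^{-2}(\epsilon_3/\epsilon_2)^{5/2},
\]
which is small. In the remaining case, the white cells along $\gamma$ realize some $E_U$ with $U\in\mathcal U_0$.
\end{proof}

\section{Proof that the signed four-arm probability has exponent at least $2$}

Let $\cA$ be a ring with $n$ sources on each boundary cycle. In the universal cover of $\cA$, the inner and outer sources lift to sequences $(y_i)_{i\in\Z}$ and $(x_j)_{j\in\Z}$, numbered counterclockwise. If all strands cross $\cA$, there is $k\in\Z$ such that each $x_j$ is paired with $y_{j+k}$. For $|\zeta|=1$, let
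\[
Z_n(\zeta)=\Ex\big[\zeta^k\,\un_{\text{all strands cross}}\big].
\]
The modulus of $Z_n(\zeta)$ does not depend on the numbering, and it is the same for $\zeta$ and $\bar\zeta$. Set $\zeta_n=\sigma^{1-n}$, so that $\zeta_4=-1$. An \emph{$(a,b)$-ring} is a ring that contains $\D(0,b)\setminus\D(0,a)$ and whose hole lies in $\D(0,a)$.

\begin{prop}\label{p.Z}
There is $C$ such that the following holds for $1\le n\le4$ and $0<a<b$. For all uniformly bounded $(a,b)$-rings $\cA_m$ of $\cT_m$, with any choice of ports as sources,
\[
\limsup_{m\to\infty}|Z_n(\zeta_n)|\le C(a/b)^{n(n-1)/6}.
\]
\end{prop}

Since the sequence is arbitrary, the bound is uniform over the rings in a bounded set. We argue by induction on $n$. The case $n=1$ is trivial, and we may assume that $b/a$ is large.

\subsection{Two observables}

Let $n\ge2$. Remove one outer source $x_*$ and renumber the lifts of the other $n-1$ as $(x_j)$. Put a source at a point $z$ instead, and fix a lift of $z$. Call a configuration \emph{admissible} if $z$ and all outer sources are paired with inner sources. In that case there are unique $i,j\in\Z$ such that the chosen lift of $z$ is paired with $y_i$, and $x_j,x_{j+1}$ are paired with $y_{i-1},y_{i+1}$. On the universal cover, define
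\begin{equation}\label{e.G}
G^\pm(z)=\Ex\big[\zeta_n^{\,i-j}\,\sigma^{\mp j}\,\un_{\text{admissible}}\big].
\end{equation}
If $z$ lies on the outer boundary between $x_j$ and $x_{j+1}$, then $j$ is deterministic. Therefore
\begin{equation}\label{e.bc}
G^+(z)=\sigma^{-2j}G^-(z)\ \text{ on this arc},\qquad |G^+(x_*)|=|Z_n(\zeta_n)|.
\end{equation}
A counterclockwise turn of $z$ around the hole changes $(i,j)$ into $(i+n,j+n-1)$. It multiplies $G^\pm$ by $\zeta_n\sigma^{\mp(n-1)}$, so
\begin{equation}\label{e.mono}
G^+\text{ has monodromy }e^{-2\pi i(n-1)/3},\qquad G^-\text{ is single-valued}.
\end{equation}

\begin{lem}\label{l.holo}
On a disc whose neighbourhood is contained in all the $\cA_m$, the functions $G^\pm$ are asymptotically equicontinuous. Every subsequential limit of $G^+$ is holomorphic, and every subsequential limit of $G^-$ is antiholomorphic.
\end{lem}

\begin{proof}
Let $\D(z_0,2\epsilon_0)\subset\cA_m$, $\epsilon\ll\epsilon_0$ and $z\in\D(z_0,\epsilon)$. Reveal $\xi$ outside $G(\Delta(z_0,\epsilon_0))$, and then apply Lemma~\ref{l.explore} with $K=\Delta(z_0,2\epsilon)$. We obtain a disc $D'$ with an odd number of tips. By (L2), the law of the revealed part does not depend on $z$. By \eqref{e.46}, there are five or more tips with probability at most $C(\epsilon/\epsilon_0)^{1+\theta}$. If there is one tip, the weight in \eqref{e.G} does not depend on $z$.

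Suppose that there are three tips $t_0,t_1,t_2$, in counterclockwise order. Let $w_k$ be the weight in $G^+$ when $z$ is paired with $t_k$ inside $D'$. We claim that
\begin{equation}\label{e.tripod}
w_0+\tau w_1+\tau^2w_2=0 .
\end{equation}
This extends the local relation of \cite{KS}. Assume first that two tips are joined outside $D'$. If the arc joining them is contractible in the ring once closed through $D'$, the three strands ending at $z$ are homotopic and $w_0=w_1=w_2$. Otherwise this arc and $D'$ prevent all other strands from crossing the ring, and the three weights vanish.

Assume now that the tips are joined to three sources of $\cA_m$. The weights vanish unless one of these is an outer source $x_{j+1}$, the other two are consecutive inner sources $y_i,y_{i+1}$, and all other strands cross. Up to a cyclic shift, $t_0,t_1,t_2$ then lead to $x_{j+1},y_{i+1},y_i$. So $w_0=0$, and the indices in \eqref{e.G} are $(i+1,j+1)$ for $w_1$ and $(i,j)$ for $w_2$. Hence $w_1=\sigma^{-1}w_2=-\tau w_2$, which proves \eqref{e.tripod}.

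By \eqref{e.tripod}, $w_k=\alpha+\beta\tau^k$ with $|\alpha|,|\beta|\le1$. The conditional expectation of the weight is then $\alpha+\beta F_{D'}(z)$. By Lemma~\ref{l.smirnov}, on $\D(z_0,\epsilon)$ the function $G^+$ is within $C(\epsilon/\epsilon_0)^{1+\theta}+o(1)$ of a function that is holomorphic and bounded by $2$ in the interior of $\D(z_0,2\epsilon)$. This gives equicontinuity. It also shows that the integral of a limit around a square of side $\epsilon$ is $O(\epsilon^{2+\theta})$. By subdivision its integral around every square vanishes, and Morera's theorem applies. For $G^-$, replace $\tau$ by $\bar\tau$ in \eqref{e.tripod}.
\end{proof}

\begin{lem}\label{l.inner}
Let $n\in\{3,4\}$ and assume Proposition~\ref{p.Z} for $n-1$. Uniformly for $|z|\le40a$,
\[
\limsup|G^+(z)|\le C(a/b)^{(n-1)(n-2)/6}.
\]
If $n=4$, the same bound holds for $G^-$.
\end{lem}

\begin{proof}
Let $s_k=50\cdot2^ka$. Reveal $\xi$ outside the graph of the ring $\cA_m\setminus\Delta(s_0)$, and explore outwards to $\partial\Delta(s_1),\partial\Delta(s_2),\dots$ by Lemma~\ref{l.explore}. Stop at the first index $k$ for which the remaining ring has at most $n-1$ inner sources. By parity, there were at least $n+1\ge4$ tips at the previous step. By \eqref{e.46}, the probability of reaching step $k$ is at most $C2^{-k(1+\theta)}$.

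The remaining ring is a $(2s_k,b)$-ring. The weight vanishes unless this ring has exactly $n-1$ inner sources and all its strands cross it. In that case, the revealed part determines whether the configuration is admissible. It also determines $i$, while $j$ equals a constant minus the shift of the remaining strands. The conditional expectation in \eqref{e.G} thus has modulus $0$ or $|Z_{n-1}(\zeta_n\sigma^{\pm1})|$.

Now $\zeta_n\sigma=\zeta_{n-1}$ and $\zeta_4\sigma^{-1}=\bar\zeta_3$. Let $p=(n-1)(n-2)/6\le1$. If we give up when $s_k>b/4$, we obtain the bound
\[
C\sum_{k\ge0}2^{-k(1+\theta)}(2^ka/b)^p+C(a/b)^{1+\theta}\le C(a/b)^p .\qedhere
\]
\end{proof}

\subsection{The reflection argument}

\begin{proof}[Proof of Proposition~\ref{p.Z}]
Let $\phi_m$ map $\D$ conformally onto $\cA_m$ with its hole filled, with $\phi_m(0)=0$ and $\phi_m'(0)>0$. Take a subsequence that realizes the upper limit, along which $\phi_m\to\phi$ and the preimages of the outer sources converge. If two of these have the same limit, then $Z_n\to0$ by Lemma~\ref{l.bdry}~iii). So we assume that the limits are distinct, and we still call them $x_1,\dots,x_{n-1},x_*$. Set
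\[
\varrho=8a/\phi'(0)\le8a/b .
\]
By Koebe's theorem, $|\phi|>2a$ on $\{|u|\ge\varrho/2\}$ and $|\phi|\le32a$ on $\{|u|=\varrho\}$.

The functions $G^\pm\circ\phi_m$ are also asymptotically equicontinuous near each $w\in\partial\D\setminus\{x_1,\dots,x_{n-1}\}$. Indeed, by Lemma~\ref{l.bdry}~i), two points $z,z'\in V_m(w;0,\delta)$ are joined by a path $\beta$ of the graph in $V_m(w;0,2\delta)$. The configurations $\xi$ and $\xi\oplus\beta$ have the same weight unless several paths cross $V_m(w;4\delta,\delta')$, and this is unlikely by Lemma~\ref{l.bdry}~iii).

After a further extraction, $G^\pm\circ\phi_m$ converge on the cover of $\{\varrho/2<|u|\le1\}\setminus\{x_1,\dots,x_{n-1}\}$ to continuous functions $g^\pm$. These are bounded by $1$ and satisfy \eqref{e.bc} and \eqref{e.mono}. In the interior, $g^+$ is holomorphic and $g^-$ is antiholomorphic.

Let $P(u)=\prod_{l=1}^{n-1}(1-u/x_l)^{1/3}$ on $\D$, with principal branches. Recall that $\arg(1-e^{i\vartheta})=(\vartheta-\pi)/2$ for $0<\vartheta<2\pi$. Hence there is a constant $\nu$ of modulus $1$ such that, on the lifted arc from $x_j$ to $x_{j+1}$,
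\[
P(u)\big/\overline{P(u)}=\nu\,u^{(n-1)/3}\sigma^{-2j}.
\]
Define
\[
H(u)=\begin{cases}u^{(n-1)/3}\,g^+(u)/P(u)&\text{if }\varrho/2<|u|\le1,\\[2pt]
\bar\nu\,\big(g^-/\,\overline P\big)(1/\bar u)&\text{if }1\le|u|<2/\varrho .\end{cases}
\]
By \eqref{e.mono} both expressions are single-valued, and by \eqref{e.bc} they agree on the unit circle away from the $x_l$. Near $x_l$ we have $H=O(|u-x_l|^{-1/3})$, so the singularity is removable. Thus $H$ is holomorphic on the whole annulus.

Write $H(u)=\sum_ka_ku^k$. We estimate $a_k$ on the circle $|u|=\varrho$ for $k\le0$, and on the circle $|u|=1/\varrho$ for $k\ge1$. Since $|P|\le2$ on $\D$ and $|P|\ge1/2$ on $\{|u|=\varrho\}$, this gives
\[
\lim|Z_n(\zeta_n)|=|g^+(x_*)|\le C\Big(\varrho^{(n-1)/3}\max_{|u|=\varrho}|g^+|+\varrho\max_{|u|=\varrho}|g^-|\Big).
\]
For $n=2$, bound both maxima by $1$ to get $C(a/b)^{1/3}$. For $n=3$, Lemma~\ref{l.inner} bounds the first maximum by $C(a/b)^{1/3}$, and we get $Ca/b$. For $n=4$, it bounds both maxima by $Ca/b$, and we get $C(a/b)^2$.
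\end{proof}

\section{The influence of a local change of the tiling}

Let $\cA$ be a ring with an even number of sources on each boundary cycle. A planar pairing $\pi$ of the inner sources, drawn in the hole, combines with $\xi$ to give a pairing $\pi\star\xi$ of the outer sources. Let
\[
\kappa(\cA)=\max\,d_{\mathrm{TV}}\big(\mathrm{Law}(\pi\star\xi),\mathrm{Law}(\pi'\star\xi)\big)\in[0,1],
\]
where the maximum is over all such sets of ports and all $\pi,\pi'$. We write $\kappa(s,t)$ when $\cA$ is the ring between $\partial\Delta(s)$ and $\partial\Delta(t)$.

\begin{prop}\label{p.kappa}
Along a good sequence, $\limsup_m\kappa(1,M)\le CM^{-2}(\log M)^2$ for every $M\ge2$.
\end{prop}

\begin{proof}
Explore from the inner boundary to $\partial\Delta(2^k)$, $k=1,2,\dots$, until there are at most four tips. Then explore from the outer boundary to $\partial\Delta(2^{-l}M)$, $l=1,2,\dots$, until there are at most four tips. Give up if $2^{k+l}>M/8$. These explorations do not involve $\pi$ or $\pi'$. By the six-path bound in \eqref{e.46}, they stop at $(k,l)$ with probability at most $C4^{-k-l}$, and we give up with probability at most $CM^{-2}\log M$.

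If one side of the remaining ring has at most two tips, these tips have only one possible pairing, so $\pi\star\xi=\pi'\star\xi$. Suppose that each side has four tips, and that $\pi$ and $\pi'$ induce the two different planar pairings of the inner tips. If two outer tips are joined directly, the outer pairing is again forced. Otherwise all four strands cross, and the outer pairing is the inner one, exchanged or not according to the parity of the shift. The conditional total variation distance is therefore $|Z_4(-1)|$. By Proposition~\ref{p.Z}, this is at most $C(2^{k+l}/M)^2$ for large $m$. It remains to sum over the $O(\log^2M)$ pairs $(k,l)$.
\end{proof}

We now return to the Voronoi tiling of $\eta$.

\begin{prop}\label{p.K}
Let $\epsilon>0$, $y\in\R^2$ and $1\le s\le t$. There is a random variable $K=K(y;s,t)\in[0,1]$, depending only on the points of $\eta$ in $\D(y,t)\setminus\D(y,s)$, such that
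\[
\|K\|_2\le C(\epsilon)\,(s/t)^{2-\epsilon}.
\]
When $K<1$, these points also determine a disc $D\subset\D(y,t)$ with the following property. Change $\eta$ in $\D(y,s)$, or rearrange the cells contained in $\D(y,s)$ into another trivalent planar map. Then, for all colours outside $D$, the law of the pairing of the interfaces that enter $D$ changes by at most $K$ in total variation.
\end{prop}

\begin{proof}
Take $y=0$. Let $\kappa^*_\rho=\kappa(\rho,M\rho)$ if every point of $\{\rho/2\le|x|\le2M\rho\}$ is within $\rho/100$ of $\eta$, and let $\kappa_\rho^*=1$ otherwise. In the first case, the ring and its neighbouring cells are determined by $\eta\cap\{\rho/3<|x|\le3M\rho\}$. So $\kappa_\rho^*$ depends only on these points.

By Proposition~\ref{p.kappa} and the subsequence criterion, $\Pro[\kappa^*_\rho>CM^{-2}\log^2M]\to0$ as $\rho\to\infty$. We can thus fix $M$, and then $\rho_*$, so that $\|\kappa_\rho^*\|_2\le(10M)^{-2+\epsilon}$ for $\rho\ge\rho_*$. Let $\rho_i=3\max(s,\rho_*)(10M)^i$ for $i\ge0$, and set
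\[
K=\prod_{i\,:\,3M\rho_i\le t}\kappa^*_{\rho_i}.
\]
The factors are independent, which gives the bound on $\|K\|_2$.

Let $\cA_1,\dots,\cA_p$ be the rings whose factors are less than $1$, from the inside out. Let $D$ be $\cA_p$ with its hole filled. Condition on all edges of $G(D)$ that belong to none of the $G(\cA_i)$. By (L1) and (L3), the configurations in the rings are then independent with laws $\cL(\cA_i,\cdot)$. The successive pairings form a Markov chain, started from the pairing in the hole of $\cA_1$. The step across $\cA_i$ contracts total variation by the factor $\kappa(\cA_i)$.

The change of tiling affects only the starting point of this chain. Indeed, the sources and the transition kernels are determined by the colours of cells that are common to the two tilings, so they have the same law in both.
\end{proof}

\section{Quantitative quenched estimates: the upper bounds}

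Each event in Theorems~\ref{t.cross} and~\ref{t.arm} has the following property. If a disc $D$ lies inside the rectangle or annulus, the event is determined by the colours outside $D$ and the pairing of the interfaces that enter $D$. Indeed, this pairing tells which outer arcs are connected through $D$.

We use the Efron--Stein inequality. If $q$ is a bounded function of $\eta$, the sets $S$ partition the plane, and $\eta^S$ is $\eta$ resampled in $S$, then
\begin{equation}\label{e.ES}
\Var(q)\le\tfrac12\sum_S\E\big[(q(\eta)-q(\eta^S))^2\big].
\end{equation}

\subsection{Arm events}

A square $B$ is \emph{pivotal} if, given the coloured points outside $B$, both $\arm_j(r,R)$ and its complement have positive probability. Call this event $\Piv_B$. Let $B=y+B_\rho$, with $1\le\rho\le r/10$, be a square that meets $A(r,R)$. Let $d_0$ be $\rho$ plus the distance from $y$ to $\partial A(r,R)$, and let $d$ be $\rho$ plus the distance from $y$ to the nearest corner of $B_r$. Lemmas~3.6, 3.7 and~3.9 of \cite{V}, combined with \eqref{e.arms}, give
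\begin{equation}\label{e.piv}
\frac{\|\Prob^\eta[\Piv_B]\|_2}{\alpha_j(r,R)}\le C\begin{cases}
(\rho/|y|)^{1+\theta}&\text{(a) if }B\subset A(2r,R/2),\\
(\rho/d)^2(d/r)&\text{(b) if $B$ meets $A(r,2r)$ and is closer to }\partial B_r,\\
(\rho/d_0)(d_0/R)^2&\text{(c) otherwise.}
\end{cases}
\end{equation}
In (b), ``closer'' means closer than to $\partial B_R$. Moreover, for $r\ge100$, Lemmas~3.8 and~3.10 of \cite{V} deal with the squares $S$ of the grid $2\Z^2$ that lie outside $A(r,R)$. They bound the sum of $\|\Prob^\eta[\Piv_S]\|_2^2$ over these squares by a constant times the sum of the bounds given by \eqref{e.piv} for the grid squares that meet $\partial A(r,R)$.

\begin{proof}[Proof of Theorem~\ref{t.arm}]
By Theorem~\ref{t.V} we may assume that $r$ is large. Apply \eqref{e.ES} to $q=\Prob^\eta[\arm_j(r,R)]$ and the squares of $2\Z^2$. For a square $S$ with centre $y$ that meets $A(r,R)$, let
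\[
\rho=\max\big(1,\min(r,\operatorname{dist}(y,\partial A(r,R)))/100\big),\qquad B=y+B_\rho,\qquad K=K(y;2,\rho),
\]
with $K=1$ if $\rho<2$. Condition on the coloured points outside $B$. If $B$ is not pivotal, resampling $S$ a.s.\ has no effect. If it is, Proposition~\ref{p.K} applies. Hence, a.s.,
\[
|q(\eta)-q(\eta^S)|\le K\,\Prob^\eta[\Piv_B].
\]
The first factor depends on $\eta\cap B$ and the second on $\eta\setminus B$, so they are independent. The term of $S$ in \eqref{e.ES} is thus at most $Cr^{2\epsilon}\rho^{-4}\|\Prob^\eta[\Piv_B]\|_2^2$. We divide by $r^{2\epsilon}\alpha_j(r,R)^2$ and sum over the three cases of \eqref{e.piv}.
\begin{itemize}
\item[(a)] Here $\rho\asymp r$, and the sum is at most $Cr^{-4}\sum_{|y|\ge r}(r/|y|)^{2+2\theta}\le Cr^{-2}$.
\item[(b)] The sum is at most $Cr^{-2}\sum d^{-2}\le Cr^{-2}\log r$.
\item[(c)] Here $d_0/\rho\le CR/r$, so each of the $O(R^2)$ terms is at most $C(d_0/\rho)^2R^{-4}\le Cr^{-2}R^{-2}$.
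\end{itemize}
For the squares outside $A(r,R)$, we use $|q(\eta)-q(\eta^S)|\le\Prob^\eta[\Piv_S]$. Their total contribution is covered by the bounds just obtained for the boundary squares. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Crossing events}

From now on, $\cR=[-\lambda R,\lambda R]\times[-R,R]$, $q(\eta)=\Prob^\eta[\cross(\lambda R,R)]$ and $\ell=\log R$. Let $\dense$ be the event that every point of $B_{10(\lambda+1)R}$ is within $\ell$ of $\eta$. The probability of its complement decays faster than any power of $R$. The letter $S$ denotes a square of $\Z^2$, with centre $y_S$, and $d(S)$ is $1$ plus the distance from $S$ to the nearest corner of $\cR$.

\begin{lem}\label{l.Y}
There are random variables $Y_S\ge0$, independent of $\eta\cap\D(y_S,\ell^2)$, with
\[
\|Y_S\|_2\le R^{-1+o(1)}/d(S)
\]
uniformly in $S$, and with the following property. On $\dense$, any combinatorial change of the tiling of $\cR$ that involves only cells contained in $\D(y_S,\ell^2)$ changes the crossing probability by at most $Y_S$.
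\end{lem}

\begin{proof}
Take $Y_S=0$ if $\D(y_S,\ell^2)$ does not meet $\cR$. Otherwise let
\[
\rho=\max(\ell^2,\operatorname{dist}(y_S,\partial\cR)/10),\qquad d=\max(\ell^2,d(S)).
\]
If the colours of the cells not contained in $\D(y_S,\rho)$ do not decide the crossing, then $\D(y_S,2\rho)$ is joined to the four sides of $\cR$ by paths of alternating colours. Three of them cross a half-annulus with radii $C\rho$ and $cd$, centred on the nearest side. Two of them cross a half-annulus with radii $Cd$ and $cR$, centred at the nearest corner. (An annulus whose radii are in the wrong order imposes no condition.)

Let $Y_S$ be the product of $K(y_S;\ell^2,\rho)$ and of the quenched probabilities of these two arm events. Multiply each of the last two factors by the indicator that every point within $2\ell$ of its half-annulus is within $\ell$ of $\eta$. On $\dense$, the two arm events involve different cells, so Proposition~\ref{p.K} gives the required property. The three factors depend on $\eta$ in disjoint regions. By \eqref{e.arms}, for every $\epsilon>0$,
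\[
\|Y_S\|_2\le C(\ell^2/\rho)^{2-\epsilon}(\rho/d)^2(d/R)\le C\ell^4R^{-1+\epsilon}/d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.cross}]
Apply \eqref{e.ES} to the $O(R^2)$ squares that meet $B_{10(\lambda+1)R}$, and treat the rest of the plane as a single set. If $\eta$ and $\eta^S$ both satisfy $\dense$, their tilings differ only within distance $O(\ell)$ of $S$. Therefore
\[
\Var(q)\le\sum_S\|Y_S\|_2^2+CR^2\,\Pro[\neg\dense]\le R^{-2+o(1)},
\]
since $\sum_Sd(S)^{-2}\le C\log R$.
\end{proof}

\section{The lower bound}

Fix a small $\epsilon>0$, and set $t=R^{-10}$ and $\delta=R^{-\epsilon}$. For $0\le s\le t$, let $L_s$ be the diagonal matrix with entries $1+s$ and $(1+s)^{-1}$. Let $q_s(\eta)$ be the quenched crossing probability of $\cR$ in the Voronoi tiling of $\eta$ for the norm $|L_s\cdot|$. Thus $q_0=q$.

\begin{lem}\label{l.stretch}
For large $R$, we have $\E[q_0-q_t]\ge ct$.
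\end{lem}

\begin{proof}
Let $a=2\lambda R$ and $h=at$. We work in the strip $\R\times[0,2R]$ and describe rectangles by their horizontal intervals. Let $F(u,v)$ be the event that some black path from abscissa $u$ reaches abscissa $v$ but none reaches $v+h$. Since $L_t\eta$ has the law of $\eta$, the quantity $\E[q_t]$ is the annealed crossing probability of the longer and thinner rectangle $L_t\cR$. Hence $\E[q_0-q_t]\ge\Pro[F(0,a)]$.

Outside an event of probability $O(R^{-20})$, the cells are small and the five rectangles with fixed proportions used below have quenched crossing probabilities at least $c$ \cite[Proposition~3.14]{V}. So, with probability at least $c$, there are a black horizontal crossing of $[0,a/2]$, a black vertical crossing of $[a/8,a/4]$ and a white vertical crossing of $[5a/8,3a/4]$. By the pigeonhole principle, for some $v\in[a/2-h,3a/4]$, these two black crossings and $F(0,v)$ occur together with probability at least $ct$. On that event, there are a white vertical crossing of $[a/8,v+h]$ and a black horizontal crossing of $[0,v]$.

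Condition on $\eta$ and explore from the right the rightmost white vertical crossing of $[a/8,v+h]$. A black vertical crossing of $[0,a/16]$ and a black horizontal crossing of $[-a,a/16]$ involve only unexplored cells. By Harris' inequality, asking for them in addition to the black crossing of $[0,v]$ costs a constant factor. Together, these events imply $F(v-a,v)$, which has the same probability as $F(0,a)$.
\end{proof}

As $s$ varies, the combinatorial type of the tiling of $\cR$ can change only when some point $u$ has $k$ nearest points in $\eta$, in one of three cases:
\[
k=4\text{ and }u\in\cR,\qquad k=3\text{ and }u\in\partial\cR,\qquad k=2\text{ and $u$ is a corner}.
\]
Call a $k$-point subset of $\eta$ \emph{critical} if, for some such $u$, its Euclidean distances to $u$ are at most $2\ell$ and differ by at most $10t\ell$. On $\dense$, every combinatorial change comes from a critical set. The \emph{marked point} of a critical set is its rightmost point.

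For a quadruple $T$, let $\Det(T)$ be the determinant with rows $(1,x,|x|^2)$, $x\in T$, in a fixed order. If three points of $T$ span a triangle with area $A$, circumcentre $o$ and circumradius $\varrho$, and $x$ is the fourth point, then
\begin{equation}\label{e.det}
|\Det(T)|=2A\,\big||x-o|^2-\varrho^2\big| .
\end{equation}
Critical quadruples satisfy $|\Det(T)|\le t\ell^C$.

Let $N_S=\D(y_S,100\ell)$, and call $S$ a \emph{bulk square} if $N_S\subset\cR$. A critical quadruple whose marked point is in a bulk square $S$ is \emph{generic} if the following hold:
\begin{itemize}
\item $N_S$ contains at most $\ell^3$ points of $\eta$;
\item all triples of these points span an area at least $\delta^{1/2}$;
\item all other quadruples of these points satisfy $|\Det|\ge\delta$.
\end{itemize}
Let $G_S$ be the event that such a quadruple exists, and set $G_S=\emptyset$ if $S$ is not a bulk square. Let $F_S$ be the event that $S$ contains the marked point of a critical set but $G_S$ fails.

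\begin{lem}\label{l.crit}
The expected number of critical sets with marked point in $S$ is at most $t\ell^C$. If $S$ is a bulk square, then $\Pro[F_S]\le t\ell^C\delta^c$.
\end{lem}

\begin{proof}
Replace $u$ by the nearest point of a grid of mesh $t\ell$. In the three cases there are at most $t^{-2}\ell^C$, $t^{-1}\ell^C$ and $4$ choices. For each choice, Mecke's formula \cite{LP} bounds by $t^{k-1}\ell^C$ the expected number of $k$-point sets whose distances to the grid point are at most $3\ell$ and differ by $O(t\ell)$. This proves the first claim.

Now let $k=4$ and normalize the measure given by Mecke's formula. Up to errors $O(t\ell)$, the four points are independent and uniform on a circle whose radius has a bounded density on $[0,3\ell]$. The rest of $\eta$ is a Poisson process. With probability $1-\ell^C\delta^c$, there are at most $\ell^3$ points in $N_S$ and they are $\delta^{1/8}$-separated. Triangles inscribed in the circle then have area at least $\delta^{1/2}$. Every other triple or quadruple contains a Poisson point. Given the other points, the positions of this point that violate genericity have area at most $\ell^C\delta^{3/8}$ for a triple, and at most $C\delta^{1/2}$ for a quadruple by \eqref{e.det}. A union bound concludes the proof.
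\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.cross}]
On $G_S$, let $T$ be the generic quadruple and $x$ its marked point. By \eqref{e.det}, the circle through the other three points passes within distance $o(\delta^2)$ of $x$, and its radius is at least $c\delta^{1/4}$. So each side of this circle contains at least a third of $\D(x,\delta^2)$. Define $\eta_S^0$ by moving $x$ to a uniform point of $\D(x,\delta^2)$, conditioned so that the determinant of the new quadruple has the sign of $\Det(T)$. Define $\eta_S^1$ in the same way with the sign of $\Det(L_tT)$.

\emph{Step 1: reduction to single flips.} Suppose that $\dense$ holds and that no two critical sets are disjoint. All critical sets then lie within distance $8\ell$ of one point.

If some $G_S$ holds, then $T$ is the only critical set. On $\dense$, the Delaunay triangulation near $S$ is determined by the orientations of triples and the signs of the determinants of quadruples in $N_S$. By genericity, neither the stretch nor the move of $x$ changes any of these, apart from the sign for $T$. Hence $q_0(\eta)=q(\eta_S^0)$ and $q_t(\eta)=q(\eta^1_S)$.

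If no $G_S$ holds, then either there is no critical set and $q_t=q_0$, or some $F_S$ holds. In the latter case $|q_t-q_0|\le Y_S$ by Lemma~\ref{l.Y}.

By Mecke's formula and Lemma~\ref{l.crit}, two disjoint critical sets exist with probability at most $t^2R^4\ell^C$. Moreover, $F_S$ is independent of $Y_S$. Therefore
\begin{multline*}
\Big|\E[q_0-q_t]-\sum_S\E\big[\un_{G_S}(q(\eta_S^0)-q(\eta^1_S))\big]\Big|\\
\le CR^2\big(\Pro[\neg\dense]+t^2R^4\ell^C\big)+\sum_S\Pro[F_S]\,\E[Y_S].
\end{multline*}
The sum of $1/d(S)$ is $O(R)$ over the bulk squares and $O(\ell^2)$ over the other squares within $100\ell$ of $\partial\cR$. By Lemmas~\ref{l.Y} and~\ref{l.crit}, the last sum is at most $tR^{o(1)}(\delta^c+R^{-1})$. The whole right side is thus $o(t)$, and Lemma~\ref{l.stretch} gives
\begin{equation}\label{e.flips}
\sum_S\E\big[\un_{G_S}(q(\eta_S^0)-q(\eta^1_S))\big]\ge ct .
\end{equation}

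\emph{Step 2: comparison with the variance.} Let $\bar q_S=\E[q\mid\eta\cap N_S]-\E[q]$. The event $G_S$ and the moves depend only on $\eta\cap N_S$, so we may replace $q$ by $\bar q_S$ in the term of $S$ in \eqref{e.flips}.

Given all points except the marked one, \eqref{e.det} shows that the positions of the marked point for which $G_S$ holds have area at most $t\ell^C\delta^{-1/2}$. There is no such position if $N_S$ contains more than $\ell^3$ points. The new position has density at most $\delta^{-4}$. We apply Mecke's formula once to remove the marked point and once to insert it again. For every $\varphi\ge0$ and $i\in\{0,1\}$, this gives
\[
\E[\un_{G_S}\varphi(\eta^i_S)]\le t\ell^C\delta^{-5}\int_{N_S}\E\big[\varphi(\eta\cup\{y\})\un_{|\eta\cap N_S|\le\ell^3}\big]\,dy\le t\ell^{C}\delta^{-5}\,\E[\varphi(\eta)].
\]
Taking $\varphi=|\bar q_S|$ and using \eqref{e.flips} and the Cauchy--Schwarz inequality, we obtain
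\[
c\le\ell^C\delta^{-5}\sum_S\|\bar q_S\|_2\le\ell^C\delta^{-5}R\Big(\sum_S\|\bar q_S\|_2^2\Big)^{1/2},
\]
where the sums are over bulk squares. Split these squares into $O(\ell^2)$ classes, in each of which the discs $N_S$ are disjoint. Within a class, the $\bar q_S$ are orthogonal projections of $q-\E[q]$ onto mutually orthogonal subspaces. So $\sum_S\|\bar q_S\|_2^2\le C\ell^2\Var(q)$, and
\[
\Var(q)\ge R^{-2-10\epsilon-o(1)} .
\]
Since $\epsilon$ is arbitrary, this completes the proof.
\end{proof}

\end{document}
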